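\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Bbig}{\mathrm{Big}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Yg}{Y^{\mathrm{gen}}}
\newcommand{\Zg}{Z^{\mathrm{gen}}}
\newcommand{\Wsm}{W_Y^{\mathrm{sm}}}
\newcommand{\Wbig}{W_Y^{\mathrm{big}}}
\newcommand{\Wcon}{W_Y^{\mathrm{con}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
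\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Lutz's theorem on reflection groups of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
To a smooth projective threefold $Y$ with $H^2(Y,\cO_Y)=0$ and unobstructed deformations, Lutz attached two reflection groups which compare the nef and movable cones of $Y$ with those of a very general deformation. We give a short proof of his theorem. It uses no Hodge modules, no foliations and no minimal model program above dimension three. It also avoids the claim, refuted by Brown and Wemyss, that type III contractions have smooth centres. Singular centres force one change in the definition of the larger group: we construct a weak Fano threefold for which the fundamental domain statement for the movable cone fails with the original definition.
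\end{abstract}
\maketitle

\section{Introduction and overview of results}

Throughout, $Y$ is a smooth complex projective threefold such that $H^2(Y,\cO_Y)=0$ and $\Def(Y)$ is smooth. All small deformations of $Y$ then share one space $N^1(Y)$ of real divisor classes. One can therefore ask how the nef and movable cones of a very general deformation $\Yg$ differ from those of $Y$.

For Calabi--Yau threefolds the difference is measured by reflection groups, by work of Wilson \cite{Wil92} on the nef cone and of Lutz \cite{Lut24} on the movable cone. Lutz \cite{Lut26} has recently extended this to all $Y$ as above, and we refer to his paper for the earlier results on Fano and weak Fano varieties. Certain surfaces $E\subset Y$, swept out by $K$-trivial conics of class $\ell_E$, define reflections
\[
\sigma_E(x)=x+(x\cdot\ell_E)\,[E]
\]
of $N^1(Y)$. These generate two groups $\Wsm\subset\Wbig$, see Definition~\ref{def:root}. Our purpose is to give a simpler proof of the main theorem of \cite{Lut26}.

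\begin{theorem}[cf.\ {\cite[Theorem 1.1]{Lut26}}]\label{thm:main}\hfill
\begin{enumerate}
\item $\Wsm$ preserves $\Nef(\Yg)$ and $\Wbig$ preserves $\Mov(\Yg)$. Both actions are faithful.
\item Assume that $-K_Y$ is nef. Then
\begin{itemize}
\item $\Wsm$ acts on $\Nef(\Yg)\cap\Bbig(\Yg)$ with fundamental domain $\Nef(Y)\cap\Bbig(Y)$, and is trivial exactly when $\Nef(Y)=\Nef(\Yg)$;
\item $\Wbig$ acts on $\Mov(\Yg)\cap\Bbig(\Yg)$ with fundamental domain $\Mov(Y)\cap\Bbig(Y)$, and is trivial exactly when $\Mov(Y)=\Mov(\Yg)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Here a fundamental domain meets every orbit exactly once, and its interior points have trivial stabilizer.

Our $\Wsm$ is the group of \cite{Lut26}. Our $\Wbig$ can be larger than the group defined there, and this is unavoidable. The proof in \cite{Lut26} relies on Wilson's assertion \cite{Wil97} that a primitive crepant divisor-to-curve contraction has a smooth centre. As Lutz notes in a footnote, Brown and Wemyss \cite[Proposition 1.7]{BW26} have found a local counterexample. We show that the statement of the theorem is affected as well: \emph{its last assertion is false with the original definition}. Theorem~\ref{thm:main} implies all the other assertions as originally stated, and it implies the last one for every $Y$ for which it is true (Proposition~\ref{prop:compare}).

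\subsection{Deformation roots}
As in \cite[Definition 3.1]{Lut26}, a \emph{quasi-ruled} surface is an irreducible conic bundle over a smooth curve whose fibres are either all smooth or all line pairs.

\begin{definition}\label{def:root}
Let $E\subset Y$ be a prime divisor, and let $f\colon S\to Y$ be the minimal resolution of its normalization. Suppose given a smooth projective curve $C$, dense open subsets $E^\circ\subset E$ and $C^\circ\subset C$, and a proper morphism $q\colon E^\circ\to C^\circ$ whose fibres are reduced plane conics. These fibres are complete, so $q$ induces a morphism $g\colon S\to C$. We call $E$ a \emph{root} if such data exist and satisfy:
\begin{itemize}
\item[(R1)] $f^*K_Y$ has degree zero on every curve in a fibre of $g$;
\item[(R2)] $\omega_Y^{-1}\otimes q^*\omega_C$ has a nonzero section on $E^\circ$ whose pullback extends to a section of $f^*\omega_Y^{-1}\otimes g^*\omega_C$ on $S$.
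\end{itemize}
We write $\ell_E$ for the class of a fibre of $q$. Adjunction gives $E\cdot\ell_E=-2$. The root is \emph{small} if one can take $E^\circ=E$, with $q$ quasi-ruled and $\omega_Y^{-1}\otimes q^*\omega_C\cong\cO_E$.

The group $\Wbig\subset\mathrm{GL}(N^1(Y))$ is generated by the $\sigma_E$ for all roots $E$, and $\Wsm$ by the $\sigma_E$ for small roots $E$.
\end{definition}

A \emph{crepant model} of $Y$ (a crepant SQM in \cite{Lut26}) is a threefold $Z$ obtained from $Y$ by a sequence of flops. For the larger group, \cite[Definition 1.4]{Lut26} asks for a crepant model $Z$ on which $q\colon E_Z\to C$ is \emph{defined everywhere}, with $K_Z\equiv_q0$ and $H^0(E_Z,\omega_Z^{-1}\otimes q^*\omega_C)\neq0$. We then say that $E$ \emph{has a conic model}, and we write $\Wcon$ for the group generated by the reflections in such surfaces.

\begin{proposition}\label{prop:compare}\hfill
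\begin{enumerate}
\item $\Wcon\subset\Wbig$, so Theorem~\ref{thm:main}(1) holds for $\Wcon$.
\item $\Wcon=\Wbig$ if all $K$-trivial type III contractions of crepant models of $Y$ have smooth centres.
\item If $-K_Y$ is nef, Theorem~\ref{thm:main}(2) holds with $\Wcon$ in place of $\Wbig$ if and only if the two groups are equal.
\item There is a weak Fano threefold $Y$ with $\Wcon=\{1\}$ and $\Mov(Y)\neq\Mov(\Yg)$.
\end{enumerate}
\end{proposition}

\subsection{Proof overview}
We keep the strategy of Wilson and Lutz: contract $E$, show that the contraction becomes small on the versal family, and realize $\sigma_E$ by flopping that family. The five main steps are carried out differently.

\begin{itemize}
\item To obstruct $E$, \cite{Lut26} uses Hodge modules and the decomposition theorem. We write down the required Kodaira--Spencer class by pushing forward the $1$-form in (R2). The computation reduces to $E\cdot\ell_E=-2$ (Lemma~\ref{lem:gysin}).
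\item To contract $E$, it uses the cone theorem for foliations. We use the Hurwitz formula and an identity on a ruled surface (Lemma~\ref{lem:rays}).
\item To flop the family, it uses the existence of flips in all dimensions. We use Koll\'ar's involution construction \cite{Kol89}, which also identifies the new central fibre and the action on $N^1(Y)$ (Proposition~\ref{prop:flop}).
\item To recognize small roots, it uses Wilson's classification and a case analysis of Hilbert schemes. We compare $\chi(\cO_Y(mE))$ with $\chi(\cO_Y(-mE))$ (Lemma~\ref{lem:chi} and Proposition~\ref{prop:iso}).
\item To move a class into the fundamental chamber, it runs a minimal model program on the family. We minimize the degree along the orbit, as is customary for K3 surfaces (Proposition~\ref{prop:chamber}). This step needs no hypothesis on $-K_Y$.
\end{itemize}

No result of \cite{Lut24,Lut26} is used, and neither is local polyhedrality of the cones. Some short arguments are taken from \cite{Wil92,Lut26} and repeated in full: Lemmas~\ref{lem:structure}, \ref{lem:persist} and~\ref{lem:vertical}(1), the last step of Proposition~\ref{prop:flop}, and formula~\eqref{eq:adj}. Lemma~\ref{lem:gysin} is a version with coefficients of the classical cylinder homomorphism. Proposition~\ref{prop:converse}, which handles singular centres, uses simultaneous resolution in the spirit of \cite{BuWa74,Sze04}.

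\subsection{Outline}
Section~\ref{sec:background} collects standard facts. Sections~\ref{sec:typeIII} and~\ref{sec:deform} study a single contraction and its deformations, and Section~\ref{sec:models} contracts roots. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:weyl} and~\ref{sec:nef}. Section~\ref{sec:example} contains the example and the proof of Proposition~\ref{prop:compare}.

\section{Background}\label{sec:background}

\subsection{Background on contractions}
By a \emph{Mori ray} we mean an extremal ray $R\subset\NE(Y)$ with $K_Y\cdot R\le0$ and $D\cdot R<0$ for some prime divisor $D$. The cone theorem \cite[Theorem 3.7]{KM98} applies to the klt pair $(Y,\epsilon D)$. Thus $R$ is spanned by a rational curve and has a birational contraction $p\colon Y\to\bar Y$. Line bundles of degree zero on $R$ descend to $\bar Y$, and $R^ip_*\cO_Y=0$ for $i>0$.

If $p$ is divisorial, its exceptional locus is a prime divisor $E$, and $-E$ is $p$-ample. It is of \emph{type III} if its \emph{centre} $p(E)$ is a curve. If $p$ is small, then $K_Y\cdot R=0$ \cite{Mor82}, and the flop exists and is smooth and projective \cite{Kol89}. We identify divisor classes on crepant models by strict transform.

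\begin{lemma}\label{lem:mmp}
Let $D$ be an effective $\RR$-divisor on $Y$. Suppose that on every crepant model, every $D$-negative extremal ray is $K$-nonpositive. Then on some crepant model, either $D$ is nef or a $D$-negative Mori ray has a divisorial contraction.
\end{lemma}
\begin{proof}
Otherwise we could flop $D$-negative rays forever. These flops are flips for the klt pair $(Y,\epsilon D)$, and threefold klt flips terminate \cite{Sho96}.
\end{proof}

\subsection{Background on deformations}
Let $\cY\to(B,0)$ be the Kuranishi family of $Y$, with fibres $Y_b$. The base $B$ is a ball, which we shrink freely, and the Kodaira--Spencer map $T_0B\to H^1(Y,T_Y)$ is bijective. Since $H^2(Y,\cO_Y)=0$, line bundles on $Y$ extend to $\cY$, and $N^1(Y_b)=H^2(Y,\RR)$ for all $b$. By semicontinuity, and because a nef class $x$ is big exactly when $x^3>0$,
\begin{equation}\label{eq:semi}
\Nef(Y)\subset\Nef(\Yg),\qquad \Nef(Y)\cap\Bbig(Y)\subset\Bbig(\Yg)\subset\Bbig(Y).
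\end{equation}

A threefold flop extends to any deformation, compatibly with base change \cite[Theorem 11.10]{KM92}. It therefore transforms the Kuranishi family into the Kuranishi family. So every crepant model $Z$ satisfies our standing hypotheses, and
\begin{equation}\label{eq:model}
\Mov(\Zg)=\Mov(\Yg),\qquad \Bbig(\Zg)=\Bbig(\Yg).
\end{equation}

Let $p$ be the contraction of a Mori ray $R$. Since $R^1p_*\cO_Y=0$, it extends to a morphism $P\colon\cY\to\bar\cY$ onto a flat deformation of $\bar Y$ over $B$ \cite[11.4]{KM92}. The curves contracted by $P_b\colon Y_b\to\bar Y_b$ are exactly those with class in $R$. Indeed, $R^\perp$ is spanned by finitely many pullbacks of very ample line bundles without higher cohomology. Their sections extend to $\cY$, so their extensions are pullbacks of relatively ample line bundles on $\bar\cY$.

We call $P$ \emph{small} if it contracts no divisor. Then $P_b$ contracts at most finitely many curves for general $b$. If $P$ is not small, every $Y_b$ contains a surface covered by curves with class in $R$.

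\section{$K$-trivial contractions to curves}\label{sec:typeIII}

In this section $p\colon Y\to\bar Y$ is a type III contraction of a $K$-trivial Mori ray. Let $E$ be its exceptional divisor, $\bar C=p(E)$ its centre, and $\ell$ a general fibre of $E\to\bar C$. The curve $\bar C$ may be singular.

\begin{lemma}\label{lem:structure}\hfill
\begin{enumerate}
\item $\omega_Y=p^*\omega_{\bar Y}$, and the singularities of $\bar Y$ are hypersurface double points.
\item $p_*\cO_E=\cO_{\bar C}$ and $R^1p_*\cO_E=0$.
\item Near all but finitely many points of $\bar C$, the map $p$ is analytically the product of a disc with the minimal resolution of an $A_1$ or $A_2$ singularity. In particular, $\ell$ is a reduced conic and $E\cdot\ell=-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\omega_Y$ descends, $\bar Y$ is Gorenstein and canonical, and $p$ is crepant. No divisor is contracted to a point, so $\bar Y$ is cDV \cite[Theorem 5.35]{KM98}. This gives (1). Part (2) follows from the vanishing of $R^ip_*\cO_Y$ and $R^ip_*\cO_Y(-E)$ for $i>0$.

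Away from finitely many points, $\bar Y$ is the product of a disc with a Du Val singularity \cite[Corollary 1.14]{Rei80}, and $p$ is the product resolution. As $E$ is irreducible, monodromy acts transitively on the vertices of the Dynkin diagram. This leaves only $A_1$ and $A_2$.
\end{proof}

Let $C$ be the normalization of $\bar C$, and put
\[
M=\omega_C\otimes\omega_{\bar Y}^{-1}|_C .
\]

\begin{lemma}\label{lem:chi}
Suppose that $H^0(C,M)\neq0$. Then $\chi(\cO_Y(mE))=\chi(\cO_Y(-mE))$ for all $m$ if and only if
\begin{equation}\tag{$*$}\label{eq:star}
\bar C=C,\qquad M\cong\cO_C,\qquad\text{and }E\to C\text{ is quasi-ruled.}
\end{equation}
\end{lemma}
\begin{proof}
By Riemann--Roch, the equality holds for all $m$ if and only if it holds for $m=1$ and $E^3=0$. By Serre duality on $E$ and Lemma~\ref{lem:structure}(2),
\[
\chi(\cO_Y(-E))-\chi(\cO_Y(E))=-\chi(\cO_E)-\chi(\omega_Y|_E)=\deg M+2\bigl(p_a(\bar C)-g(C)\bigr).
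\]
Both terms on the right are nonnegative. So the case $m=1$ says that $\bar C=C$ and $M\cong\cO_C$. Assume this. It remains to show that $E^3=0$ exactly when $q=p|_E$ is quasi-ruled.

We have $\cO_E(E)\cong\omega_{E/C}$. Each fibre of $q$ is a Cohen--Macaulay curve with $h^0(\cO)=1$ and $h^1(\cO)=0$, on which $-E$ is ample of degree two. It is thus a $\PP^1$, two copies of $\PP^1$ meeting in a node, or a double $\PP^1$ with nilradical $\cO(-1)$. In each case it is a plane conic. Hence $V=q_*\cO_E(-E)$ has rank three, and $E\subset\PP(V)$ is a conic bundle. By adjunction its equation $Q$ is a section of $\Sym^2V\otimes\det V^{-1}$. It follows that $E^3=2\deg V-\deg V=\deg V$.

Suppose that $\ell$ is smooth. The discriminant of $Q$ is then a nonzero section of $\det V^{-1}$, so there are no singular fibres exactly when $\deg V=0$.

Suppose that $\ell$ is a line pair. The closure of the locus of nodes is a section $\Sigma$, given by a rank two subbundle $V'\subset V$, and $Q$ is a section of $\Sym^2V'\otimes\det V^{-1}$. Since $E$ is singular along $\Sigma$, the conormal bundles of $\Sigma$ in $Y$ and in $\PP(V)$ both equal its conormal sheaf in $E$. The first has degree $-\deg M=0$, and the second is $V'\otimes(V/V')^{-1}$. Hence $\deg V'=\frac23\deg V$. The discriminant of the binary form $Q$ is therefore a nonzero section of a line bundle of degree $2\deg V'-2\deg V=-\frac23\deg V$. So there are no double lines exactly when $\deg V=0$.
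\end{proof}

\section{Deformations of $K$-trivial contractions}\label{sec:deform}

We first show that only the contractions of Section~\ref{sec:typeIII} matter.

\begin{lemma}\label{lem:persist}
Let $p$ be the contraction of a Mori ray $R$.
\begin{enumerate}
\item If $p$ is small, every $Y_b$ contains a curve with class in $R$.
\item If $p$ is divisorial and $P$ is small, then $p$ is $K$-trivial of type III.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A contracted curve $\Gamma$ is smooth and rational, as $R^1p_*\cO_Y=0$. It moves in $\cY$ in a family of dimension at least $\chi(N_{\Gamma/\cY})=\dim B$. It does not move in $Y$, so this family dominates $B$.

(2) Relative Kawamata--Viehweg vanishing gives $R^1p_*\omega_Y=R^2p_*\omega_Y(-E)=0$, and hence $R^1p_*(\omega_Y|_E)=0$. By Serre duality,
\[
H^1(E,N_{E/Y})^\vee=H^1(E,\omega_Y|_E)=H^1\bigl(\bar Y,p_*(\omega_Y|_E)\bigr).
\]
This vanishes if $p(E)$ is a point. It also vanishes if $K_Y\cdot R<0$, since then $p_*(\omega_Y|_E)=0$. In either case $E$ deforms to a divisor $E_b\subset Y_b$. For $L$ the pullback of an ample class on $\bar Y$ we have $L^2\cdot E_b=L^2\cdot E=0$. So $E_b$ is contracted, and $P$ is not small.
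\end{proof}

For the rest of the section, $p$ is as in Section~\ref{sec:typeIII}. We will show that $P$ is small if and only if $H^0(C,M)\neq0$.

Let $f\colon S\to Y$ be a resolution of $E$, and $g\colon S\to C$ the induced map. Since $T_Y=\Omega_Y^2\otimes\omega_Y^{-1}$, a class $\kappa\in H^1(Y,T_Y)$ is represented by a $\bar\partial$-closed $(2,1)$-form $\eta$ with values in $\omega_Y^{-1}$. The line bundle $f^*\omega_Y$ is pulled back from $C$, so we may integrate $f^*\eta$ along the fibres of $g$. The result $g_*f^*\eta$ depends only on $\kappa$. It is a $\bar\partial$-closed current of type $(1,0)$, and is therefore holomorphic. This defines a map
\[
\tau\colon H^1(Y,T_Y)\longrightarrow H^0(C,M).
\]
The construction commutes with restriction to open subsets of $\bar Y$.

\begin{lemma}\label{lem:gysin}
The map $\tau$ is surjective.
\end{lemma}
\begin{proof}
Let $s\in H^0(C,M)$. Then $g^*s$ is a holomorphic $1$-form on $S$ with values in $f^*\omega_Y^{-1}$. So $f_*g^*s$ is a $\bar\partial$-closed $(2,1)$-current with values in $\omega_Y^{-1}$, and defines a class $\kappa\in H^1(Y,T_Y)$.

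On a small neighbourhood $U\subset\bar Y$ of a general point of $\bar C$, trivialize $\omega_{\bar Y}$ and write $s=du|_C$ with $u$ holomorphic on $U$. Over $U$ we have $f_*g^*s=[E]\wedge du$, where $[E]$ is the current of integration. By the Poincar\'e--Lelong formula, this is $\bar\partial$-cohomologous to $\Theta\wedge du$, where $\Theta$ is a Chern form of $\cO_Y(E)$. Integrating along the fibres gives $\tau(\kappa)=(E\cdot\ell)\,s=-2s$ over $U$, and hence on all of $C$.
\end{proof}

\begin{proposition}\label{prop:small}
If $H^0(C,M)\neq0$, then $P$ is small.
\end{proposition}
\begin{proof}
Let $e$ be a local equation of $E$, and let $m\geq1$. The obstruction $\ob_m(\kappa)$ to extending the divisor $mE$ over the first order deformation $\kappa$ is the image of $\kappa$ under the map on $H^1$ induced by
\[
T_Y\longrightarrow\cO_Y(mE)/\cO_Y,\qquad v\longmapsto v(e^m)/e^m=m\,v(e)/e .
\]
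For $m=1$ the target is $\omega_E\otimes\omega_Y^{-1}$, and the map is restriction of $2$-forms. So the value of $\tau(\kappa)$ at a general $c\in C$ is the trace of $\ob_1(\kappa)|_\ell\in H^1(\omega_\ell)\otimes M|_c$. By Lemma~\ref{lem:gysin}, $\ob_1\neq0$.

The map $\ob_m$ is $m\cdot\ob_1$ followed by $H^1(\cO_Y(E)/\cO_Y)\to H^1(\cO_Y(mE)/\cO_Y)$. The latter is injective, because $E\cdot\ell<0$ forces $H^0(\cO_E(jE))=0$ for $j>0$. Thus $\ob_m\neq0$ for all $m$, and no multiple of $E$ extends over $B$. But an exceptional divisor of $P$ would restrict on $Y$ to a positive multiple of $E$.
\end{proof}

\begin{proposition}\label{prop:flop}
Suppose that $P$ is small.
\begin{enumerate}
\item The flop $P^+\colon\cY^+\to\bar\cY$ exists, $\cY^+$ is smooth over $B$, and the birational map $Y\dashrightarrow Y^+$ of central fibres is an isomorphism.
\item Strict transform from $\cY$ to $\cY^+$ acts on $N^1(Y)$ by $x\mapsto x+(x\cdot\ell)[E]$.
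\item $\cY^+\cong\alpha^*\cY$ as deformations of $Y$, for an automorphism $\alpha$ of the germ $(B,0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:structure}(1), near a point $c\in\bar C$ the space $\bar\cY$ has an equation $w^2=F(x,y,z,b)$. Let $\iota$ be the involution $w\mapsto-w$. Its quotient is smooth, so $D+\iota(D)$ is principal near $c$ for every Weil divisor $D$. Consider the local small modification $\iota\circ P$. It has the same source as $P$, and the strict transform on it of a line bundle $\cL$ is $\cL^{-1}$.

Let $\cE$ be a line bundle extending $\cO_Y(E)$. Then $\cE^{-1}$ is $P$-ample, so the strict transform of $\cE$ is ample for $\iota\circ P$. Thus $\iota\circ P$ is the relative $\operatorname{Proj}$ of $\bigoplus_{m\ge0}P_*\cE^m$, whichever equation we started from. These local modifications therefore glue to a projective morphism $P^+\colon\cY^+\to\bar\cY$, and $\cY^+$ is smooth over $B$.

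The map $Y^+\to\bar Y$ is locally $\iota\circ p$. So it is a crepant resolution, and the negative of its reduced exceptional divisor is relatively ample. The same holds for $p$, and crepant resolutions are isomorphic in codimension one. Hence both are the relative $\operatorname{Proj}$ of $\bigoplus_{m\geq0} p_*\cO_Y(-mE)$.

(2) Let $x^+$ be the image of $x$. The two classes agree on $Y\setminus E$, so $x^+=x+a[E]$ for some $a$. The local description gives $x^+\cdot\ell=-x\cdot\ell$, so $a=x\cdot\ell$.

(3) By versality, $\cY^+\cong\alpha^*\cY$ for some $\alpha\colon(B,0)\to(B,0)$. This identifies $P^+$ with $\alpha^*P$, since by (2) they contract the same curves. Apply the construction of (1) to this small morphism. Twisting $P^+$ by the involutions $\iota$ gives $\cY$, and twisting $\alpha^*P$ by their pullbacks gives $\alpha^*\cY^+$. Hence $\cY\cong\alpha^*\cY^+$. The Kodaira--Spencer map of $\cY$ thus factors through $d\alpha_0$, which must be injective.
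\end{proof}

When $\bar C$ is smooth, the next result follows at once from the formula for $H^1(E,N_{E/Y})$ in the proof of Lemma~\ref{lem:persist}. In general we look at the first order at which $\cY$ and $\cY^+$ differ.

\begin{proposition}\label{prop:converse}
If $P$ is small, then $H^0(C,M)\neq0$.
\end{proposition}
\begin{proof}
Recall the versal deformation of the minimal resolution $X$ of an $A_n$ singularity \cite{Art74,KaMo92}. Its base is $\{a\in\CC^{n+1}\mid\sum a_i=0\}$. Its total space is obtained from
\[
xy=(z-a_0)\cdots(z-a_n)
\]
by taking the closure of the graph of the maps $(x:(z-a_0)\cdots(z-a_j))$ for $0\le j<n$. The period of $\omega=dx\wedge dz/x$ over the class of the full exceptional chain is $\pm2\pi i(a_0-a_n)$. Twisting by the involution $x\leftrightarrow y$ reverses the order of the $a_i$. For $n\le2$, this just interchanges $a_0$ and $a_n$.

At each point of $\bar C$ as in Lemma~\ref{lem:structure}(3), extend the coordinate $u$ of the disc to $\bar\cY$. Near that point $\cY$ is then a deformation of $X$ with parameters $(u,b)$. So it is induced by a map $a(u,b)$ with $a(u,0)=0$, which we call a chart. In a chart, $\cY^+$ is induced by the map $a^+$ obtained by interchanging $a_0$ and $a_n$. Since $P$ is small, $\theta=a_0-a_n$ is not identically zero.

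Restrict to a line in $B$, with coordinate $t$, on which $\theta\not\equiv0$ in some chart. Let $k\ge1$ be the largest integer such that $t^k$ divides $\theta$ in every chart. Then $a\equiv a^+\bmod t^k$. So the isomorphism between $\cY$ and $\cY^+$ along $Y\setminus E$ extends modulo $t^k$ to the complement of finitely many curves in $Y$. By Hartogs' theorem it extends modulo $t^k$ to all of $Y$. Modulo $t^{k+1}$, the two families therefore differ by a class $\kappa\in H^1(Y,T_Y)$.

In a chart, the restriction $\kappa_u$ of $\kappa$ to $X\times\{u\}$ is the Kodaira--Spencer class of $X$ in the direction $t^{-k}(a-a^+)|_{t=0}$. Trivialize $\omega_Y$ by $\omega\wedge du$. Then $\tau(\kappa)=\bigl(\int_\ell\kappa_u\lrcorner\,\omega\bigr)du$, and the integral is the derivative of the period in that direction. Thus
\[
\tau(\kappa)=\pm4\pi i\,(t^{-k}\theta)|_{t=0}\,du .
\]
By the choice of $k$, this is nonzero in some chart.
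\end{proof}

\begin{proposition}\label{prop:iso}
Suppose that $P$ is small. Then $P_b$ is an isomorphism for general $b$ if and only if \eqref{eq:star} holds.
\end{proposition}
\begin{proof}
Let $\cE^+$ be the strict transform of $\cE$ on $\cY^+$. It is $P^+$-ample and has class $-[E]$. For general $b$, both $P_b$ and $P_b^+$ contract at most finitely many curves. So $\cE_b^m$ and $(\cE_b^+)^m$ have the same direct image on $\bar Y_b$. For $m\gg0$ the second has no higher direct images, and therefore
\[
\chi(\cO_Y(-mE))-\chi(\cO_Y(mE))=\operatorname{length}R^1(P_b)_*\cE_b^m .
\]
The right side is zero if $P_b$ is an isomorphism. If $P_b$ contracts a curve $\Gamma$, it is positive, because $R^1(P_b)_*\cE_b^m$ surjects onto $H^1(\Gamma,\cE^m|_\Gamma)\neq0$. The left side is a polynomial in $m$, so we conclude by Proposition~\ref{prop:converse} and Lemma~\ref{lem:chi}.
\end{proof}

\section{Contractible models of roots}\label{sec:models}

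We use the notation of Definition~\ref{def:root}.

\begin{lemma}\label{lem:vertical}
Let $E$ be a root.
\begin{enumerate}
\item Every $K$-trivial rational curve in $E$ that meets $E^\circ$ lies in a fibre of $q$. Hence the general fibres of $q$, and the class $\ell_E$, depend only on $E$.
\item The strict transform of $E$ on any crepant model is a root with the same class $\ell_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (R2), $g^*K_C-f^*K_Y$ is linearly equivalent to an effective divisor $G$. By (R1), $G$ is contained in fibres of $g$. If a $K$-trivial rational curve dominates $C$, then $C=\PP^1$. A curve $\Gamma\subset S$ lying over it then satisfies $0\le G\cdot\Gamma=g^*K_C\cdot\Gamma<0$, which is absurd.

(2) Flopping curves are rational and $K$-trivial. So by (1), a given flop is an isomorphism near $E^\circ$ after shrinking $C^\circ$. Conditions (R1) and (R2) can be tested on any smooth surface mapping birationally onto $S$. On one that dominates both strict transforms, the two canonical bundles have the same pullback.
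\end{proof}

\begin{lemma}\label{lem:dictionary}
The exceptional divisor $E$ of a contraction $p$ as in Section~\ref{sec:typeIII} is a root if and only if $H^0(C,M)\neq0$, and then $\ell_E=[\ell]$. It is a small root if and only if \eqref{eq:star} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, $p|_E$ provides data as in Definition~\ref{def:root} satisfying (R1). For these data, (R2) says that $M$ has a nonzero section. Conversely, if $E$ is a root, Lemma~\ref{lem:vertical}(1) shows that $q$ and $p|_E$ have the same general fibres. This proves the first claim.

Clearly \eqref{eq:star} makes $E$ a small root. If $E$ is a small root, then $p|_E$ factors through $q\colon E\to C$. Since $p_*\cO_E=\cO_{\bar C}$, we get $C=\bar C$, and \eqref{eq:star} follows.
\end{proof}

\begin{lemma}\label{lem:rays}
Let $E$ be a root. Then every $E$-negative extremal ray of $\NE(Y)$ is $K$-trivial, and $-E|_E$ is not ample.
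\end{lemma}
\begin{proof}
Let $S\to\tilde C\to C$ be the Stein factorization of $g$. Let $F\cong\PP^1$ be a general fibre of $S\to\tilde C$, and put $K=K_{S/\tilde C}$. The conductor of $E$ is effective and the resolution is minimal, so $f^*(K_Y+E)-K_S$ is linearly equivalent to an effective divisor. Adding (R2) and the ramification divisor of $\tilde C\to C$, we get
\begin{equation}\label{eq:adj}
f^*E\sim K+D,\qquad D\ge0\text{ integral},\qquad D\cdot F=2+E\cdot f_*F\le1 .
\end{equation}

Let $z$ span an extremal ray of $\NE(S)$, and put $d=z\cdot F$. Up to scale, $z$ is either a curve of negative self-intersection or a nef class with $z^2=0$. If $d=0$, then $z$ is proportional to a curve in a fibre (by the Hodge index theorem in the second case), and so $f^*K_Y\cdot z=0$. We claim that $f^*E\cdot z\ge0$ if $d>0$.

Suppose that $z$ is a curve $\Gamma$ with $\Gamma^2<0$. By \eqref{eq:adj}, its coefficient in $D$ is at most one. Adjunction and the Hurwitz formula give
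\[
f^*E\cdot\Gamma\ge(K+\Gamma)\cdot\Gamma=2p_a(\Gamma)-2-d\,(2g(\tilde C)-2)\ge0 .
\]
Suppose that $z$ is nef and $z^2=0$. Blow $S$ down to a $\PP^1$-bundle over $\tilde C$. Let $e_i$ be the total transforms of the exceptional curves, and put $m_i=z\cdot e_i$. Both $e_i$ and $F-e_i$ are effective classes, so $0\le m_i\le d$. On a $\PP^1$-bundle, the quadratic form $y^2+(y\cdot F)(K\cdot y)$ vanishes identically, as one checks in the basis $K,F$. On $S$ it follows that
\[
z^2+d\,K\cdot z=\sum_i m_i(d-m_i)\ge0 .
\]
Hence $f^*E\cdot z\geq K\cdot z\ge0$, and the claim is proved.

Curves not contained in $E$ are nonnegative on $E$. So $\NE(Y)$ is the sum of its closed subcones $\{E\ge0\}$ and $\{K_Y=0\}$, which gives the first assertion. For the second, take an extremal $z$ with $d>0$. It is nef or a curve not contracted by $f$, so it is positive on the pullback of every ample divisor on $E$. But $-f^*E\cdot z\le0$.
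\end{proof}

\begin{proposition}\label{prop:contract}
On some crepant model $Z$, a given root $E$ is the exceptional divisor of a type III contraction of a $K$-trivial Mori ray. If $E$ is small, one can take $Z=Y$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:vertical}(2) and~\ref{lem:rays}, Lemma~\ref{lem:mmp} applies to $D=E$. Since $E\cdot\ell_E=-2$, the divisor $E$ never becomes nef. So on some $Z$ it is contracted by a $K$-trivial Mori ray. Its image is not a point, because $-E|_E$ is not ample.

Suppose that $E$ is small, and let $R$ be any $E$-negative extremal ray of $\NE(Y)$. It is spanned by a $K$-trivial rational curve in $E=E^\circ$, which lies in a fibre of $q$. All components of fibres of a quasi-ruled surface have class proportional to $\ell_E$. So $R$ already contracts $E$.
\end{proof}

\section{Weyl groups and their chambers}\label{sec:weyl}

\begin{corollary}\label{cor:action}
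$\Wbig$ preserves $\Mov(\Yg)$ and $\Bbig(\Yg)$, and $\Wsm$ also preserves $\Nef(\Yg)$.
\end{corollary}
\begin{proof}
Let $E$ be a root. By Proposition~\ref{prop:contract}, Lemma~\ref{lem:vertical}(2) and \eqref{eq:model}, we may assume that $E$ is contracted on $Y$ itself. By Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:small}, $P$ is small. For general $b$, Proposition~\ref{prop:flop} gives a birational map $Y_b\dashrightarrow Y_{\alpha(b)}$ which is an isomorphism in codimension one and induces $\sigma_E$. If $b$ is very general, so is $\alpha(b)$. Hence $\sigma_E$ preserves the generic movable and big cones.

If $E$ is small, no change of model is needed, and the birational map is an isomorphism by Proposition~\ref{prop:iso}. Then $\sigma_E$ also preserves the generic nef cone.
\end{proof}

These cones span $N^1(Y)$, so the actions are faithful. This proves Theorem~\ref{thm:main}(1).

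We next recall the theorem of Tits and Vinberg \cite{Vin71}; see also \cite[Theorems 3.5 and 3.6]{Mok15}. Let $e_i$ be vectors and $\lambda_i$ linear forms on a finite-dimensional real vector space, with $\lambda_i(e_i)=-2$. Suppose that some vector is positive on every $\lambda_i$. Suppose also that for $i\neq j$, the number $\lambda_i(e_j)$ is a nonnegative integer which vanishes only if $\lambda_j(e_i)$ does. Then:
\begin{itemize}
\item the reflections $x\mapsto x+\lambda_i(x)e_i$ are Coxeter generators of the group they generate;
\item each orbit meets $\{x\mid\lambda_i(x)\geq0\text{ for all }i\}$ at most once;
\item a vector that is positive on every $\lambda_i$ has trivial stabilizer.
\end{itemize}
The index set may be infinite, since any group element or relation involves only finitely many reflections.

\begin{proposition}\label{prop:chamber}
Let $\Delta$ be any set of roots and $W$ the group generated by their reflections. Put
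\[
\cC(\Delta)=\{x\in N^1(Y)\mid x\cdot\ell_E\ge0\text{ for all }E\in\Delta\}.
\]
Then $W$ is a Coxeter group on these reflections, and $\cC(\Delta)\cap\Bbig(\Yg)$ is a fundamental domain for its action on $\Bbig(\Yg)$.
\end{proposition}
\begin{proof}
Fix an ample divisor $A$ on $Y$. It is positive on every $\ell_E$. By Corollary~\ref{cor:action} and \eqref{eq:semi}, the integral linear forms $x\mapsto A^2\cdot wx$, for $w\in W$, are positive on the open cone $\Bbig(\Yg)$.

Let $x\in\Bbig(\Yg)$. The forms in the dual cone whose value at $x$ is at most $A^2\cdot x$ make up a compact set. So $A^2\cdot y$ attains a minimum on the orbit of $x$. At a minimum $y$, every $E\in\Delta$ satisfies
\[
0\le A^2\cdot(\sigma_Ey-y)=(y\cdot\ell_E)(A^2\cdot E).
\]
Hence $y\in\cC(\Delta)$, and every orbit meets $\cC(\Delta)$.

It remains to check the hypotheses of the Tits--Vinberg theorem. Let $E_1\neq E_2$ be roots, with fibre classes $\ell_i$ and reflections $\sigma_i$. No component of a general fibre of $E_2$ lies in $E_1$, so $c=E_1\cdot\ell_2$ is a nonnegative integer. Suppose that $E_2\cdot\ell_1=0$. A direct computation gives
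\[
(\sigma_1\sigma_2)^{2n}A=A+nc\,(A\cdot\ell_1)[E_2]\qquad(n\in\ZZ).
\]
All these classes are positive on $A^2$, so $c=0$.
\end{proof}

\section{The case of a nef anticanonical bundle}\label{sec:nef}

Let $\cC^{\mathrm{sm}}$ and $\cC^{\mathrm{big}}$ be the chambers $\cC(\Delta)$ for the set of small roots and the set of all roots. In this section $-K_Y$ is nef. The same is then true on every crepant model, so Lemma~\ref{lem:mmp} applies to every big class.

\begin{proposition}\label{prop:cut}
We have
\[
\Nef(Y)=\cC^{\mathrm{sm}}\cap\Nef(\Yg),\qquad \Mov(Y)=\cC^{\mathrm{big}}\cap\Mov(\Yg).
\]
A class in either cone is big on $Y$ if and only if it is big on $\Yg$.
\end{proposition}
\begin{proof}
A movable class is nonnegative on curves that sweep out a divisor. Hence $\Mov(Y)\subset\cC^{\mathrm{big}}\subset\cC^{\mathrm{sm}}$. For the same reason, Lemma~\ref{lem:mmp} shows that every $x\in\Mov(Y)\cap\Bbig(Y)$ is nef on some crepant model. By \eqref{eq:semi} and \eqref{eq:model}, such an $x$ lies in $\Mov(\Yg)\cap\Bbig(\Yg)$. Together with \eqref{eq:semi}, this proves the last assertion and, after taking closures, both inclusions $\subset$.

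Conversely, let $x$ lie in one of the right hand sides. The left hand sides are closed, so we may add a small ample class and assume that $x$ is big on $Y$.

\emph{The movable cone.} If $x$ is nef on some crepant model, then $x\in\Mov(Y)$. Otherwise, Lemma~\ref{lem:mmp} gives a crepant model $Z$ and a Mori ray $R$ on $Z$ with $x\cdot R<0$, which contracts a divisor $E$. Since $x\in\Mov(\Zg)$, the extension $P$ of this contraction is small. By Lemma~\ref{lem:persist}(2), Proposition~\ref{prop:converse} and Lemma~\ref{lem:dictionary}, $E$ is a root on $Z$ with $\ell_E\in R$. By Lemma~\ref{lem:vertical}(2), this contradicts $x\in\cC^{\mathrm{big}}$.

\emph{The nef cone.} If $x$ is not nef, then $x\cdot R<0$ for some Mori ray $R$ on $Y$. Since $x\in\Nef(\Yg)$, the map $P_b$ is an isomorphism for general $b$. By Lemma~\ref{lem:persist}, the contraction of $R$ is $K$-trivial of type III. By Proposition~\ref{prop:iso} and Lemma~\ref{lem:dictionary}, its exceptional divisor $E$ is a small root with $\ell_E\in R$. This contradicts $x\in\cC^{\mathrm{sm}}$.
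\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Intersect the fundamental domains of Proposition~\ref{prop:chamber} for $\Wsm$ and $\Wbig$ with the invariant cones $\Nef(\Yg)$ and $\Mov(\Yg)$ respectively. By Proposition~\ref{prop:cut}, the results are $\Nef(Y)\cap\Bbig(Y)$ and $\Mov(Y)\cap\Bbig(Y)$.

If one of the groups is trivial, its chamber is all of $N^1(Y)$, and Proposition~\ref{prop:cut} gives the equality of the corresponding cones. If it is not trivial, take a generator $\sigma_E$ and an ample class $A$. Then $\sigma_E(A)$ lies in the generic cone and is negative on $\ell_E$, so the cones differ.
\end{proof}

\section{A sextic double solid}\label{sec:example}

Our example has an irreducible curve of $A_1$ singularities with triple points. Such curves also occur in the physics literature on elliptic threefolds, see \cite{KMRT17}.

Let $T\subset\PP^3$ be a general projection of a smooth rational normal scroll of degree six. It is classical that $T$ has ordinary singularities, and that its double curve is irreducible of degree ten with four triple points; see \cite[\S2]{CF11} and \cite{CZ13}. Let $\bar Y\to\PP^3$ be the double cover branched along $T$, so that $-K_{\bar Y}$ is the pullback $H$ of the hyperplane class. The singular locus $\bar C$ of $\bar Y$ is a copy of the double curve. Along it, $\bar Y$ has one of the local equations
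\[
w^2=x^2-y^2,\qquad w^2=x^2-zy^2,\qquad w^2=xyz .
\]

Let $p\colon Y\to\bar Y$ be the blowup of $\bar C$. In the first two cases the ideal is $(w,x,y)$, the blowup is smooth, and the fibres are conics. In the third case the ideal is $(w,xy,yz,zx)$. The chart on which $xy$ generates is smooth, with coordinates $x$, $y$, $w/(xy)$, and the charts for $yz$ and $zx$ are symmetric. The chart on which $w$ generates has coordinates $r,s,t$, where
\[
(x,y,z,w)=(tr,\,rs,\,st,\,rst).
\]
In this chart the exceptional divisor is the union of the three coordinate planes, one over each branch of $\bar C$. The fibre over the triple point consists of the closures $\Gamma_1,\Gamma_2,\Gamma_3$ of the coordinate axes.

Thus $p$ is a crepant resolution with an irreducible exceptional divisor $E$. A general fibre $\ell\cong\PP^1$ of $E\to\bar C$ degenerates along the three branches to the three sums $\Gamma_i+\Gamma_j$. Therefore
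\begin{equation}\label{eq:half}
\ell\equiv2\Gamma_1\equiv2\Gamma_2\equiv2\Gamma_3 .
\end{equation}
The divisor $-K_Y=p^*H$ is nef and big. So $H^2(Y,\cO_Y)=0$, and $\Def(Y)$ is smooth because weak Fano manifolds are unobstructed \cite{San14}.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(1) A conic model on $Z$ makes $E_Z$ a root. By Lemma~\ref{lem:vertical}, $E$ is a root with the same fibre class.

(2) Contract a given root by Proposition~\ref{prop:contract}. If the centre is smooth, this is a conic model, by Lemma~\ref{lem:dictionary}.

(3) If the groups are equal, Theorem~\ref{thm:main} applies. Conversely, suppose that $\Mov(Y)\cap\Bbig(Y)$ is a fundamental domain for $\Wcon$. Let $w\in\Wbig$ and let $A$ be ample. Then $w'wA\in\Mov(Y)$ for some $w'\in\Wcon$, and Theorem~\ref{thm:main} gives $w'w=1$.

(4) Let $Y$ be the threefold above, and let $C$ be the normalization of $\bar C$. By Riemann--Roch, $\omega_C(H)$ has a nonzero section, so $E$ is a root. By Theorem~\ref{thm:main}, $\Mov(Y)\neq\Mov(\Yg)$.

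Let $Z$ be a crepant model of $Y$. Since $H$ is ample, every flop leading to $Z$ takes place inside fibres over $\bar Y$. By \eqref{eq:half}, a contraction of some $\Gamma_i$ contracts all of $E$, so it is not a flopping contraction. By induction on the number of flops, $Z$ and $Y$ agree over a neighbourhood of each triple point.

The only surface in $Z$ covered by $K$-trivial curves is $E_Z$, and a conic model would lift $E_Z\to\bar C$ to a morphism $E_Z\to C$. This is impossible. The three branches of $E_Z$ over a triple point have a common point, which they would send to three different points of $C$. So no surface has a conic model, and $\Wcon=\{1\}$.
\end{proof}

\begin{thebibliography}{KMRT17}
\bibitem[Art74]{Art74} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974), 330--348.
\bibitem[BW26]{BW26} G. Brown and M. Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.
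\bibitem[BuWa74]{BuWa74} D. Burns and J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974), 67--88.
\bibitem[CF11]{CF11} C. Ciliberto and F. Flamini, \emph{On the branch curve of a general projection of a surface to a plane}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0811.0467.
\bibitem[CZ13]{CZ13} C. Ciliberto and M. Zaidenberg, \emph{Scrolls and hyperbolicity}, Internat. J. Math. 24 (2013); arXiv:1103.2850.
\bibitem[KaMo92]{KaMo92} S. Katz and D. R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992), 449--530.
\bibitem[KMRT17]{KMRT17} D. Klevers, D. R. Morrison, N. Raghuram and W. Taylor, \emph{Exotic matter on singular divisors in F-theory}, arXiv:1706.08194.
\bibitem[Kol89]{Kol89} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.
\bibitem[KM92]{KM92} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.
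\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[Lut24]{Lut24} W. Lutz, \emph{The Morrison cone conjecture under deformation}, arXiv:2410.05949.
\bibitem[Lut26]{Lut26} W. Lutz, \emph{Reflection groups on smooth projective threefolds}, arXiv:2610.32450.
\bibitem[Mok15]{Mok15} C. Mokler, \emph{Invariant convex subcones of the Tits cone of a linear Coxeter group}, arXiv:1511.05899.
\bibitem[Mor82]{Mor82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.
\bibitem[Rei80]{Rei80} M. Reid, \emph{Canonical 3-folds}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff and Noordhoff, 1980, 273--310.
\bibitem[San14]{San14} T. Sano, \emph{Unobstructedness of deformations of weak Fano manifolds}, Int. Math. Res. Not. (2014), 5124--5133.
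\bibitem[Sho96]{Sho96} V. V. Shokurov, \emph{3-fold log models}, J. Math. Sci. 81 (1996), 2667--2699.
\bibitem[Sze04]{Sze04} B. Szendr\H{o}i, \emph{Artin group actions on derived categories of threefolds}, J. Reine Angew. Math. 572 (2004); arXiv:math/0210121.
\bibitem[Vin71]{Vin71} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR-Izv. 5 (1971), 1083--1119.
\bibitem[Wil92]{Wil92} P. M. H. Wilson, \emph{The K\"ahler cone on Calabi--Yau threefolds}, Invent. Math. 107 (1992), 561--583; erratum, 114 (1993), 231--233.
\bibitem[Wil97]{Wil97} P. M. H. Wilson, \emph{Symplectic deformations of Calabi--Yau threefolds}, J. Differential Geom. 45 (1997), 611--637.
\end{thebibliography}
\end{document}
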